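# Long-range tails of Voronoi correlation functions in jammed sphere packings and other hyperuniform systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klatt and Torquato found numerically that the Voronoi volumes of maximally random jammed (MRJ) sphere packings are strongly anticorrelated over a few diameters, and they asked how Voronoi correlation functions behave at large distances. We determine this behavior analytically. For point processes with algebraically decaying cell-cell correlations, the shell-averaged volume-volume correlation function equals the total correlation function divided by the variance of the cell volume, up to an explicit error. The published MRJ variance gives an amplification factor of about 530. A negative tail at least of order $r^{-4}$ persists without any decay assumption, in every saturated packing whose structure factor vanishes linearly. For the Fermi-sphere point process, which has such a structure factor, we obtain the pointwise asymptotics of the entire cell-cell distribution. There, all correlation functions of volume, surface area, and integrated mean curvature are strictly negative at large distances and decay as $r^{-4}$, with nonoscillating amplitudes fixed by single-cell moments. For the Poisson point process, these functions are never negative, and the volume correlations decay as $r^{-15/2}e^{-\pi r^3/24}$.

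## I. INTRODUCTION

Disordered jammed packings of identical spheres are a basic model of glasses and granular media. At short distances, the maximally random jammed (MRJ) state resembles a dense liquid. At long wavelengths, simulations indicate that it is hyperuniform, with a structure factor $S(k)\approx ak$ [2]. At unit density, this corresponds to a tail $-a/(\pi^2r^4)$ of the total correlation function $h(r)=g_2(r)-1$. Other simulations find a small offset $S(0)>0$ [3].

Klatt and Torquato [1] introduced the correlation functions $C_{\mu\mu}(r)$ of the Minkowski functionals of two Voronoi cells, together with the cell-cell pair-correlation function $g_{vv}(r,v,v^*)$. They measured strong volume anticorrelations in MRJ packings and attributed them to hyperuniformity. Their analytic results concerned the one-dimensional Poisson point process. They left open whether the asymptotic behavior of these functions distinguishes the MRJ state from a liquid.

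Similar anticorrelations have since been measured in planar hyperuniform networks [4]. The related theory concerns the total fluctuation of cell volumes in a large window. Gabrielli and Torquato [5] had argued that volume covariances sum to zero in hyperuniform systems, and Farago *et al.* [6] introduced the density field weighted by Voronoi volumes. Klatt *et al.* [7] proved that this field is hyperuniform if correlations decay rapidly. Lotz and Klatt [8] developed a Taylor expansion for general mass transports, and Torquato *et al.* [9] formulated the pair statistics of weighted particles. For Gibbs processes at low activity and other rapidly clustering processes, correlations of cell functionals are known to decay faster than any power [10,11]. To our knowledge, neither the sign nor the size of the tail of $C_{\mu\mu}(r)$ has been derived for any three-dimensional system.

In this paper, we derive these tails. Section II contains the definitions and a geometric identity. In Sec. III, we relate the tail of the volume correlations to that of $h(r)$ and apply the result to MRJ packings. In Sec. IV, we treat all Minkowski functionals in a solvable model with $S(k)\propto k$ at small $k$. Section V contains concluding remarks, and the Appendix treats the Poisson point process.

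## II. CORRELATION FUNCTIONS OF VORONOI CELLS

### A. Definitions

We consider simple, almost surely nonempty point processes in $\mathbb R^3$ that are statistically homogeneous and isotropic. The number density is $\rho=1$ unless stated otherwise. Positive constants $c$ may change from line to line, and $B_L$ is the ball of radius $L$ about the origin.

A *cell* $V$ is a Voronoi cell translated so that its center is the origin. We regard it as an element of the space of convex bodies with the origin in their interior. Let $R(V)=\max_{y\in V}|y|$. A measurable functional $F(V)$ is *tame* if $|F|\le c(1+R)^n$ for some $n$. The volume $W_0=v$, surface area $W_1$, and integrated mean curvature $W_2$ are tame, rotation invariant, and strictly increasing under inclusion. The functional $W_\mu$ is homogeneous of degree $3-\mu$.

We write $\langle F\rangle$ for the average over the typical cell, $\tilde F=F-\langle F\rangle$, and $\sigma_\mu^2=\langle\tilde W_\mu^2\rangle$. The mean volume is $\langle v\rangle=1$, and its density is denoted by $f(v)$.

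Let $\langle\cdot\rangle_x$ be the average given points at $0$ and $x$, with cells $V$ and $V^*$. Define

$$
q_x[F,G]=g_2(x)\langle F(V)G(V^*)\rangle_x-\langle F\rangle\langle G\rangle . \tag{1}
$$

Thus $q_x[1,1]=h(x)$ and $q_x[F,G]=q_{-x}[G,F]$. For functions of the volume, $q_x[F,G]$ is the integral of $F(v)G(v^*)f(v)f(v^*)(g_{vv}-1)$. If $g_2$ has delta peaks, $q_x\,dx$ is read as a measure. For rotation-invariant functionals we write $q_r$ with $r=|x|$.

The conditional covariance satisfies

$$
g_2\,\mathrm{cov}_r(F,G)=q_r[\tilde F,\tilde G]-\frac{q_r[\tilde F,1]\,q_r[1,\tilde G]}{g_2}. \tag{2}
$$

Following Ref. [1], we set

$$
C_{\mu\nu}(r)=\frac{\mathrm{cov}_r(W_\mu,W_\nu)}{\sigma_\mu(r)\,\sigma_\nu(r)}, \tag{3}
$$

where $\sigma_\mu(r)$ is the conditional standard deviation. We put $C_{\mu\nu}=0$ if the denominator vanishes.

To separate a tail from short-wavelength oscillations, we use shell averages. Fix a smooth probability density $\chi$ supported in $[-1,1]$. For a width $1\le\ell\le r/4$, let

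$$
\overline{g}(r)=\int w(x)g(x)\,dx,\qquad w(x)=\frac{1}{4\pi|x|^2\ell}\,\chi\!\left(\frac{|x|-r}{\ell}\right). \tag{4}
$$

### B. A geometric identity

For a smooth, compactly supported function $u$, define

$$
T_Vu(x)=\int_V\Big[u(x)-u(x+y)+y\cdot\nabla u(x+y)+\tfrac12|y|^2\Delta u(x+y)\Big]dy .
$$

For centers $x_j$ with cells $V_j$ and volumes $v_j$, we have

$$
\sum_jv_ju(x_j)-\int u=\sum_jT_{V_j}u(x_j). \tag{5}
$$

To see this, let $d(z)$ be the distance from $z$ to the nearest center. The function $d^2/2$ is locally Lipschitz, with gradient $z-x_j$ in cell $j$. The last two terms of $T$ therefore sum to $\int\nabla\cdot(\tfrac12d^2\nabla u)=0$. The first two terms give the left-hand side. Equation (5) is a weak form of the fact, used for the Voronoi liquid [12], that the first moments of the cells derive from a stress.

Integration over $x$ and Taylor expansion about $x+y$ give, respectively,

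$$
\int T_Vu(x)\,dx=0,\qquad |T_Vu(x)|\le cR^5\sup_{|y|\le R}\|\nabla^2u(x+y)\|. \tag{6}
$$

## III. VOLUME-VOLUME CORRELATIONS AT LARGE DISTANCES

### A. General point processes

We say that the cell-cell correlations have *decay exponent* $s>0$ if, for every $n$:

- $\langle R^n\rangle$ is finite;
- $g_2(x)\langle(1+R)^n(1+R^*)^n\rangle_x\,dx$ is locally finite;
- $q_x[F,G]=O(|x|^{-s})$ at large $|x|$, uniformly over $|F|,|G|\le(1+R)^n$.

This requires neither hyperuniformity nor integrable correlations.

**Theorem 1.** *Suppose that the decay exponent is $s$ and that $\sigma_0>0$. Then, as $r\to\infty$ and uniformly in $1\le\ell\le r/4$,*

$$
\overline{q[F,v]}(r)=O(\ell^{-2}r^{-s}) \tag{7}
$$

*for every tame $F$, and*

$$
\sigma_0^2\,\overline{C_{00}}(r)=\overline h(r)+O\big(\ell^{-2}r^{-s}+r^{-2s}\big). \tag{8}
$$

*Proof.* Place the origin at a typical center and apply Eq. (5) with $u=w$. Multiply by $F(V)$ and average. Since $w(0)=0$, and since the product term in Eq. (1) integrates to zero by Eq. (6),

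$$
\overline{q[F,v]}(r)=\langle F\,T_Vw(0)\rangle+\int q_x[F,T_{(\cdot)}w(x)]\,dx . \tag{9}
$$

Let $\delta(x)$ be the distance from $x$ to the shell $\{\,||x|-r|\le\ell\,\}$. We have $\|\nabla^2w\|\le cr^{-2}\ell^{-3}$, and $T_Vw(x)$ vanishes unless $R\ge\delta(x)$. Hence, for any $n\ge s+4$,

$$
|T_Vw(x)|\le c(1+R)^{n+5}m(x),\qquad m(x)=\frac{r^{-2}\ell^{-3}}{[1+\delta(x)]^{n}} .
$$

This bound also justifies the averaging above.

Because $\int m\le c\ell^{-2}$, the region $|x|>r/2$ contributes $O(\ell^{-2}r^{-s})$ to Eq. (9). For $|x|\le r/2$, we have $m\le c\ell^{-3}r^{-n-2}$. This region and the first term of Eq. (9) thus contribute $O(\ell^{-3}r^{1-n})$. This proves Eq. (7).

By bilinearity,

$$
q[\tilde v,\tilde v]=h+q[v,v]-q[1,v]-q[v,1].
$$

The shell averages of the last three terms are bounded by Eq. (7), because $w$ is even. Finally, $g_2-1$, $\sigma_0(r)^2-\sigma_0^2$, and every $q$ in Eq. (2) are $O(r^{-s})$. Therefore $\sigma_0^2C_{00}=q[\tilde v,\tilde v]+O(r^{-2s})$, and Eq. (8) follows. ∎

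### B. MRJ sphere packings

Suppose that $h(r)\sim-a/(\pi^2r^4)$ and that the decay exponent exceeds $2$. For $\ell$ proportional to $r$, Theorem 1 gives

$$
\overline{C_{00}}(r)\sim\frac{\overline h(r)}{\sigma_0^2}. \tag{10}
$$

If $s=4$, Eq. (10) holds for any width $\ell\to\infty$, however slowly it grows. The MRJ value $\sigma_0=0.04335$ from Table I of Ref. [1] yields $1/\sigma_0^2\approx532$. The result does not depend on whether $S(0)$ vanishes exactly.

The theorem also constrains $g_{vv}$. In a saturated packing of spheres of diameter $D$, no further sphere fits, so that $R\le D$. Cell volumes are then bounded above and away from zero. By Eq. (7) with $F=1$, the integral of $v^*f(v)f(v^*)(\overline{g_{vv}}-1)$ is $o(r^{-4})$. Without the factor $v^*$, the integral equals $\overline h$. Hence the positive and negative parts of $\overline{g_{vv}}-1$ each carry a weight of at least $cr^{-4}$. Some pairs of cell sizes must be *positively* correlated at long range, although $h$ is negative.

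For hyperuniform packings, the negative tail can be established without any assumption on the decay of cell-cell correlations.

**Theorem 2.** *Consider a saturated packing whose structure factor near the origin is $S(k)=ak+o(k)$ with $a>0$. For $\ell=r/4$,*

$$
\overline{g_2\,\mathrm{cov}(v,v)}(r)\le-\frac{a}{\pi^2}\int\frac{w(x)}{|x|^4}\,dx+o(r^{-4}). \tag{11}
$$

*In particular, $\liminf_{r\to\infty}r^4C_{00}(r)<0$.*

*Proof.* Consider the random measures $\mathcal N=\sum_j\delta_{x_j}-1$ and $\mathcal M=\sum_jv_j\delta_{x_j}-1$. Away from the origin, the covariances of $\mathcal N$ and $\mathcal M-\mathcal N$ are $h$ and $q[\tilde v,\tilde v]$. Denote the spectral measures by $S_{\mathcal N}$, $S_{\mathcal M}$, and $S_{\mathcal M-\mathcal N}$. Like all such measures, they give mass $O(\kappa^3)$ to $B_\kappa$ for $\kappa\ge1$.

We first bound $S_{\mathcal M}$ by a Taylor expansion in the spirit of Ref. [8]. Choose a smooth, compactly supported $u$ with $|\hat u|\ge1/2$ on $B_1$, and set $u_L=L^{-3}u(\cdot/L)$. Since $R\le D$, Eq. (5) gives

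$$
L^2\mathcal M(u_L)=L^{-3}\sum_j\Sigma_j:(\nabla^2u)(x_j/L)+O(1/L),
$$

where $\Sigma_j=\tfrac12\int_{V_j}(y\otimes y+|y|^2I)\,dy$ is bounded. By the mean ergodic theorem, the right-hand side converges in mean square to a shift-invariant tensor contracted with $\int\nabla^2u=0$. Thus $S_{\mathcal M}(B_{1/L})=o(L^{-4})$.

For $\ell=r/4$, the transform $\hat w(k)$ is a fixed, rapidly decaying function of $rk$. Summation over dyadic shells gives

$$
\int|\hat w|\,dS_{\mathcal M}=o(r^{-4}),\qquad\int|\hat w|\,dS_{\mathcal N}=O(r^{-4}).
$$

By the Cauchy–Schwarz inequality, the cross spectrum of $\mathcal M$ and $\mathcal N$ also contributes $o(r^{-4})$. Hence $\overline{q[\tilde v,\tilde v]}=\overline h+o(r^{-4})$. Away from the origin, the inverse Fourier transform of $|k|$ is $-1/(\pi^2|x|^4)$. Therefore $\overline h$ equals the right-hand side of Eq. (11).

By isotropy, the term subtracted in Eq. (2) is a square divided by $g_2$, which proves Eq. (11). The last assertion follows because $\sigma_0(r)$ is bounded and $\overline{g_2}\to1$. ∎

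## IV. ALL MINKOWSKI FUNCTIONALS OF THE FERMI-SPHERE PROCESS

### A. Asymptotic cell-cell distribution

Section III relies on the fact that cells fill space, which has no analog for $W_1$ and $W_2$. We therefore turn to the Fermi-sphere point process [13,14]. Its $n$-particle densities are $\det[K(x_i-x_j)]$, where

$$
K(x)=\int_{|k|<k_F}\frac{e^{ik\cdot x}\,dk}{(2\pi)^3}=\frac{3(\sin k_Fr-k_Fr\cos k_Fr)}{(k_Fr)^3},\qquad k_F^3=6\pi^2 .
$$

Here $h=-K^2$ and $S(k)=3k/(4k_F)+O(k^3)$. The process thus belongs to the hyperuniformity class reported for the MRJ state. Let $\langle F\rangle_\rho$ denote the cell average at density $\rho$.

**Theorem 3.** *The Fermi-sphere process has decay exponent $s$ for every $s<4$. There are finite signed measures $\alpha$ and $\gamma$ on cells such that, for rotation-invariant tame $F,G$ and any $\eta>0$,*

$$
q_r[F,G]=-\frac{9}{2(k_Fr)^4}\big[\alpha(F)\alpha(G)+\gamma(F)\gamma(G)\cos2k_Fr\big]+O(r^{-5+\eta}), \tag{12}
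$$

*where*

$$
\alpha(F)=\partial_\rho\big(\rho\langle F\rangle_\rho\big)\big|_{\rho=1}. \tag{13}
$$

*For $\mu,\nu\in\{0,1,2\}$,*

$$
C_{\mu\nu}(r)=-\frac{(3-\mu)(3-\nu)}{2(k_Fr)^4}\,\frac{\langle W_\mu\rangle\langle W_\nu\rangle}{\sigma_\mu\sigma_\nu}\,\big[1+b_\mu b_\nu\cos2k_Fr\big]+O(r^{-5+\eta}), \tag{14}
$$

*with constants $|b_\mu|<1$. Hence every $C_{\mu\nu}(r)$ is strictly negative, and of exact order $r^{-4}$, for all sufficiently large $r$.*

The proof occupies the rest of this section. It uses a factorial moment expansion, as in Refs. [7,11], where rapid clustering is assumed. Here we instead exploit that hyperuniformity makes large cells rare enough to offset the growth of the series. Upper bounds on covariances in terms of $K^2$ appear in Ref. [15]. Density derivatives as long-range amplitudes go back to Lebowitz and Percus [16], and a one-dimensional relative of Eq. (14) is Dyson's law for level-spacing covariances [17].

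### B. Probability of large cells

Conditioning on one or two points produces a determinantal process whose kernel $K'$ is $K$ minus a projection of rank at most two [18]. A ball $B$ is void with probability $\det(1-K'_B)$, where the subscript denotes restriction to $B$.

Eigenvalue interlacing and the inequality $t^j\ge t-(j-1)t(1-t)$ on $[0,1]$ give

$$
\operatorname{tr}(K'_B)^j\ge|B|-2-(j-1)\operatorname{tr}(K_B-K_B^2).
$$

The last trace is the number variance in $B$, which is $o(|B|)$. For each fixed $m$, therefore,

$$
\ln\det(1-K'_B)\le-\sum_{j=1}^m\frac{\operatorname{tr}(K'_B)^j}{j}\le-|B|\sum_{j=1}^m\frac1j+o(|B|).
$$

The harmonic sum is unbounded in $m$.

If $R>L$, the cell contains a point $y$ with $|y|=L$, and the open ball of radius $L$ about $y$ is void. This ball contains one of a bounded number of prescribed balls of radius $L/2$. Consequently, for *every* $\Lambda>0$,

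$$
\operatorname{Prob}(R>L)\le c_\Lambda e^{-\Lambda L^3}. \tag{15}
$$

This holds for the typical cell and, uniformly in $r$, for each of the two conditioned cells.

### C. Expansion for truncated cells

Say that $F$ has *range* $L\ge1$ if $F(V)=F(V\cap B_L)$. Such a functional depends only on the other points in $B_{2L}$. Let $F$ and $G$ be bounded and of range $L$, with supremum norms $\|F\|$ and $\|G\|$.

Inclusion-exclusion expresses $F$ as a sum of terms $\check F(Y)$ over all subsets $Y$ of those points, with $|\check F(Y)|\le2^{|Y|}\|F\|$. Let $A_Y$ be the matrix of $K$ on $\{0\}\cup Y$. Then

$$
\rho\langle F\rangle=\sum_{n\ge0}\frac1{n!}\int_{B_{2L}^n}\check F(Y)\det A_Y\,dY. \tag{16}
$$

Likewise, for a unit vector $e$ and $r\ge8L^2$,

$$
g_2\langle FG\rangle_{re}=\sum_{n,m\ge0}\frac1{n!\,m!}\iint\check F(Y)\check G(Z)\det\begin{pmatrix}A_Y&E\\E^T&A_Z\end{pmatrix}dY\,dZ. \tag{17}
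$$

Here $E_{yz}=K(re+z-y)$ for $y\in\{0\}\cup Y$ and $z\in\{0\}\cup Z$. With $\epsilon=3/(k_Fr)^2$ and $\theta=k_Fr$,

$$
E_{yz}=-\epsilon\cos[\theta+k_Fe\cdot(z-y)]+O(L^2r^{-3}). \tag{18}
$$

The block matrix is a Gram matrix of unit vectors, so all of its minors have modulus at most one. Expand its determinant into products of a minor of the off-diagonal part and the complementary minor of the block-diagonal part. There are at most $4^{n+m+2}$ products. An off-diagonal minor of size three or more is at most $c(n+m+2)^3\epsilon^3$, as follows by expanding it along three rows. The determinant therefore equals

$$
\det A_Y\det A_Z-\operatorname{tr}\big(\operatorname{adj}A_Y\,E\,\operatorname{adj}A_Z\,E^T\big)+O(c^{\,n+m}\epsilon^3), \tag{19}
$$

where $\operatorname{adj}$ denotes the adjugate. Summing over $n$ and $m$ gives

$$
|q_{re}[F,G]|\le e^{cL^3}r^{-4}\|F\|\|G\|. \tag{20}
$$

Now let $F$ and $G$ be rotation invariant. Put $\psi_+(y)=\cos(k_Fe\cdot y)$ and $\psi_-(y)=\sin(k_Fe\cdot y)$, regarded as vectors indexed by $\{0\}\cup Y$. Define

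$$
\tau_\pm(F)=\sum_{n\ge0}\frac1{n!}\int\check F(Y)\,\psi_\pm^T(\operatorname{adj}A_Y)\,\psi_\pm\,dY. \tag{21}
$$

This is the derivative of the series (16) at $t=0$ when $t\psi_\pm(y)\psi_\pm(y')$ is added to the kernel. It does not depend on $e$, and $\tau_+(1)=1$, $\tau_-(1)=0$. The analogous mixed expression in $\psi_+$ and $\psi_-$ vanishes, as a rotation taking $e$ to $-e$ shows.

The cosine in Eq. (18) equals

$$
\cos\theta\,[\psi_+(y)\psi_+(z)+\psi_-(y)\psi_-(z)]-\sin\theta\,[\psi_+(y)\psi_-(z)-\psi_-(y)\psi_+(z)].
$$

Inserting this into Eqs. (17) and (19) yields, for some constant $c_0$,

$$
\big|q_r[F,G]+\epsilon^2\mathcal T_r[F,G]\big|\le e^{c_0L^3}r^{-5}\|F\|\|G\|, \tag{22}
$$

where

$$
\begin{aligned}
\mathcal T_r[F,G]={}&\cos^2\theta\,[\tau_+(F)\tau_+(G)+\tau_-(F)\tau_-(G)]\\
&+\sin^2\theta\,[\tau_+(F)\tau_-(G)+\tau_-(F)\tau_+(G)].
\end{aligned}
$$

### D. Removal of the truncation

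Suppose in addition that $F$ vanishes on cells with $R\le L-1$. By Eq. (15), $|q_r[F,1]|\le c\,e^{-\Lambda'L^3}\|F\|$ for every $\Lambda'$. Apply Eq. (22) with $G=1$, at a distance where $\sin\theta=0$ or $\cos\theta=0$, respectively. This gives

$$
|\tau_\pm(F)|\le c\big(r^4e^{-\Lambda'L^3}+e^{c_0L^3}/r\big)\|F\|.
$$

We are free to choose $r$ within $\pi/k_F$ of $e^{(c_0+\Lambda)L^3}$, and $\Lambda'=4c_0+5\Lambda$. Hence, for every $\Lambda$,

$$
|\tau_\pm(F)|\le c_\Lambda e^{-\Lambda L^3}\|F\|. \tag{23}
$$

For any tame $F$, let $F_L(V)=F(V\cap B_L)$ with integer $L$. If $F$ is not rotation invariant, we define $\tau_\pm(F_L)$ by first averaging over rotations. Each map $F\mapsto\tau_\pm(F_L)$ is a finite signed measure. Equation (23) applies to $F_L-F_{L-1}$. These measures therefore converge in total variation, weighted by any power of $1+R$, to signed measures $\tau_\pm$. The error is $O(e^{-\Lambda L^3})$ for every $\Lambda$.

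Given a large $r$, choose the largest integer $L$ with $c_0L^3\le\frac\eta2\ln r$. By Eqs. (15) and (23), replacing $F,G$ by $F_L,G_L$ changes $q_r$ and $\mathcal T_r$ by less than any power of $1/r$. The norms of $F_L$ and $G_L$ grow at most like powers of $\ln r$. Equation (22) then gives Eq. (12), with

$$
\alpha=\tau_++\tau_-,\qquad\gamma=\tau_+-\tau_- .
$$

In the same way, Eqs. (15) and (20) establish every decay exponent $s<4$.

### E. Amplitudes

Increasing $\rho$ adds states on the Fermi surface. Thus $\partial_\rho K(y-y')$ is the average over directions $e$ of

$$
\cos[k_Fe\cdot(y-y')]=\psi_+(y)\psi_+(y')+\psi_-(y)\psi_-(y').
$$

Termwise differentiation of Eq. (16) proves Eq. (13) for $F_L$. The process at density $\rho$ is a dilated copy of that at unit density, so all of the above bounds are uniform for $1/2\le\rho\le2$. The derivatives therefore converge uniformly as $L\to\infty$, and Eq. (13) holds for $F$.

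Since $\langle W_\mu\rangle_\rho=\rho^{-(3-\mu)/3}\langle W_\mu\rangle$, we obtain

$$
\alpha(\tilde W_\mu)=-\frac{3-\mu}{3}\langle W_\mu\rangle .
$$

Equations (2), (3), and (12) now give Eq. (14), with $b_\mu=\gamma(\tilde W_\mu)/\alpha(\tilde W_\mu)$.

### F. Sign of the correlations

Define $\tilde\tau_\pm(F)=\tau_\pm(\tilde F)$. These signed measures have total mass zero. The bound $|b_\mu|<1$ follows once we show that both numbers $\tilde\tau_\pm(W_\mu)$ are strictly negative. We do so in three steps.

*First, $\tilde\tau_\pm(F)\le0$ for bounded $F$ increasing under inclusion.* We may take $F$ rotation invariant and of finite range. It is then a decreasing function of the points near the center. Determinantal processes with Hermitian kernels are negatively associated: bounded decreasing functions of disjoint regions have nonpositive covariance [19, Theorem 3.7]. Applied to the conditioned process, this gives $\mathrm{cov}_r(F,F)\le0$ at large $r$.

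Taking $r\to\infty$ with $\cos\theta=0$ in Eqs. (2) and (22), we find $\tilde\tau_+(F)\tilde\tau_-(F)\ge0$. Moreover, $\tilde\tau_+(F)+\tilde\tau_-(F)=\partial_\rho\langle F\rangle_\rho\le0$, because the typical cell at density $\rho$ is distributed as $\rho^{-1/3}V$. Both numbers are thus nonpositive.

*Second, neither measure is zero.* Let $F$ be the indicator that a centered ball $B$ with $|B|<1$ contains no other point. The series (16) equals $K(0)\det(1-K^0_B)$, where

$$
K^0(y,y')=K(y-y')-K(y)K(y')/K(0).
$$

Adding $t\psi_\pm\otimes\psi_\pm$ to the kernel changes $K^0$ by $t\zeta_\pm\otimes\zeta_\pm+O(t^2)$, with $\zeta_\pm=\psi_\pm-\psi_\pm(0)K$. Hence

$$
\tilde\tau_\pm(F)=-\det(1-K_B^0)\,\big(\zeta_\pm,(1-K_B^0)^{-1}\zeta_\pm\big)_{L^2(B)}<0 .
$$

The inequality is strict because $\operatorname{tr}K_B^0<1$ and neither $\zeta_+$ nor $\zeta_-$ vanishes identically on $B$.

*Third, we pass to $W_\mu$.* The positive and negative parts of $\tilde\tau_\pm$ have the same nonzero mass, and by the first step they are stochastically ordered. By Strassen's theorem for closed partial orders on Polish spaces [20], they can be coupled so that the first cell is contained in the second. The two parts are mutually singular, so the inclusion is almost surely strict. Since $W_\mu$ is strictly increasing, $\tilde\tau_\pm(W_\mu)<0$. This completes the proof of Theorem 3. ∎

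## V. CONCLUSIONS AND DISCUSSION

We have shown that the volume anticorrelations observed in Ref. [1] extend to arbitrarily large distances in every saturated packing with $S(k)\sim ak$. Such a packing differs asymptotically from any fluid whose cell correlations decay faster than $r^{-4}$. If the decay exponent exceeds two, the shell-averaged tail is exactly that of $h(r)/\sigma_0^2$.

In the Fermi-sphere process, Eq. (12) also determines $g_{vv}$. The volume density at number density $\rho$ is $\rho f(\rho v)$. By Eq. (13), the nonoscillating part of $f(v)f(v^*)(g_{vv}-1)$ is therefore, as a distribution in $v$ and $v^*$,

$$
-\frac{9}{2(k_Fr)^4}\,[2f(v)+vf'(v)]\,[2f(v^*)+v^*f'(v^*)].
$$

This expression takes both signs, and its first moment in $v^*$ vanishes, in agreement with Eq. (7).

Several limitations should be noted. The small-$k$ form of $S(k)$ for MRJ packings is an input from simulations, and the decay exponent required for Eq. (10) is an additional hypothesis. Rapid decay in the hard-sphere fluid is proved in Refs. [10,11] only at low activity, and we have not extended it to the packing fraction $0.48$ studied in Ref. [1].

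The tails of $C_{11}$ and $C_{22}$ for the MRJ state also remain open. If the nonoscillating part of Eq. (14) carried over, the moments in Ref. [1] would give tails of about $452\,h(r)$ and $379\,h(r)$, respectively. This is only a conjecture, since the sphere diameter introduces a second length scale that is absent from the Fermi-sphere process.

## APPENDIX: CORRELATION FUNCTIONS IN THE THREE-DIMENSIONAL POISSON POINT PROCESS

**Theorem 4.** *For the Poisson point process, $C_{\mu\nu}(r)\ge0$ for all $r>0$, and*

$$
C_{00}(r)\sim\frac{256\sqrt2}{\pi^2\sigma_0^2}\,r^{-15/2}e^{-\pi r^3/24}\qquad(r\to\infty). \tag{A1}
$$

*Proof.* Given points at $0$ and $re$, the other points form a Poisson process, and each $W_\mu$ is a decreasing function of them. The Harris–FKG inequality [21, Theorem 20.4] gives the first claim.

Let $B$ be the ball centered at $y$ that passes through $0$, and let $B'$ be the ball centered at $z$ that passes through $re$. Write $U=|B\cup B'|$ and $I=|B\cap B'|$. Void probabilities give

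$$
\mathrm{cov}_r(v,v)=\iint e^{-|B|-|B'|}\,(e^{I}-1)\,dy\,dz, \tag{A2}
$$

where $y$ and $z$ are restricted to their respective sides of the bisector. Only overlapping balls contribute.

If one ball contains the other, then $U\ge\pi r^3/6$. Otherwise, the union consists of two caps with heights $H_1,H_2$ and a common base radius $\varrho$. The triangle inequality gives $H=H_1+H_2\ge r$, and the formula for the volume of a cap gives

$$
U=\frac{\pi}{24}H^3+\frac\pi8H(H_1-H_2)^2+\frac\pi2H\varrho^2 .
$$

Consider the overlapping pairs with $U\le\pi r^3/24+\sqrt r$. Uniformly on this set, $H_i=r/2+o(1)$ and $\varrho\to0$. Both radii are then $r/4+o(1)$, so the bisector restriction holds automatically. The overlap consists of two caps of heights $\varrho^2/H_i$, so that $I\to0$ and $e^I-1\sim I$.

On the remaining pairs, both the integrand of Eq. (A2) and $Ie^{-|B|-|B'|}$ are at most $e^{-U}$. The set $\{U\le t\}$ has measure at most $t^2$. These pairs therefore contribute $O(r^6e^{-\pi r^3/24-\sqrt r})$, which is negligible compared with Eq. (A1).

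We may thus replace $e^I-1$ by $I$ and drop the restriction. Writing $I$ as an integral over $x\in B\cap B'$ gives

$$
\mathrm{cov}_r(v,v)\sim\int J(|x|)\,J(|x-re|)\,dx,
$$

where

$$
J(t)=\int_{t/2}^\infty2\pi p\,(p-t/2)\,e^{-4\pi p^3/3}\,dp\sim\frac{e^{-\pi t^3/6}}{\pi t^3}.
$$

Set $x=re/2+\xi e+x_\perp$, with $x_\perp$ perpendicular to $e$. On the scale $|x-re/2|=O(r^{-1/2})$,

$$
\frac\pi6\big(|x|^3+|x-re|^3\big)=\frac{\pi r^3}{24}+\frac{\pi r}{2}\xi^2+\frac{\pi r}{4}|x_\perp|^2+o(1).
$$

The global bound $|x|^3+|x-re|^3\ge r^3/4+\tfrac32r|x-re/2|^2$ justifies Laplace's method. The result is

$$
\mathrm{cov}_r(v,v)\sim\frac{64}{\pi^2r^6}\,\sqrt{\frac2r}\;\frac4r\;e^{-\pi r^3/24}.
$$

Finally, $\sigma_0(r)\to\sigma_0$ by dominated convergence, which proves Eq. (A1). ∎
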